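\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cat}{\operatorname{CAT}}
\newcommand{\chinf}{\operatorname{ch}(X^\infty)}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\adt}{\tilde{A}_2}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Quad}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{propi}[thmi]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Quadrangles and stationary measures on $\tilde{A}_2$-buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

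\begin{document}

\begin{abstract}
Let a locally compact second countable group act non-elementarily on a complete
separable building of type $\adt$, which may be exotic or non-discrete. Le Bars
proved that every admissible symmetric random walk on the group has exactly one
stationary measure on the chambers at infinity, and that this measure comes from
a unique boundary map. We give a short proof. Existence and uniqueness follow
together from one geometric fact: four points in general position in a
compactification of the projective plane at infinity have a barycenter in the
building.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stationary measures and buildings}

Since Furstenberg \cite{Fur63,Fur73}, products of random matrices have been
studied through their stationary measures on flag varieties. For
$\operatorname{SL}_3$ over a non-Archimedean field, flags are chambers at
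infinity of an affine building of type $\adt$. Many buildings of this type do
not come from a field, and Le Bars \cite{LB24}, following his thesis
\cite{LB23}, showed that the stationary measure still exists and is unique for
these. This theorem is an ingredient in the Tits alternative of \cite{LLS24}.
The building need not be locally compact, so its space of chambers at infinity
need not be compact, and even existence is a real issue. Our purpose is to give
a simpler proof, in the same generality.

\subsection{Statements of the results}

Throughout the paper, $X$ is a complete separable affine building of type
$\adt$, discrete or not, with its maximal system of apartments. We write
$\chinf$ for its set of chambers at infinity. As in \cite{LB24}, a locally
compact second countable group $G$ acts continuously on $X$ by type-preserving
automorphisms, and the action is \emph{non-elementary}: all orbits in $X$ are
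unbounded and all orbits in the visual boundary $\bd X$ are infinite. The terms
from boundary theory are recalled in Section~\ref{sec:boundary}. The three
statements below are due to Le Bars, and the second is the main theorem of
\cite{LB24}.

\begin{thmi}[Boundary maps]\label{thm:map}
For every $G$-boundary $(B,\nu_B)$ there is a measurable $G$-equivariant map
$\psi\colon B\to\chinf$, and it is unique up to null sets.
\end{thmi}

\begin{thmi}[Stationary measures]\label{thm:stat}
Let $\mu$ be an admissible symmetric probability measure on $G$, with
Poisson--Furstenberg boundary $(B,\nu_B)$. Then $\chinf$ carries exactly one
$\mu$-stationary probability measure, namely
\[
\nu=\int_B\delta_{\psi(b)}\,d\nu_B(b).
\]
\end{thmi}

\begin{propi}\label{prop:opp}
For every $G$-boundary $B$, the chambers $\psi(b)$ and $\psi(b')$ are opposite
for almost every $(b,b')\in B\times B$. In particular, in
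Theorem~\ref{thm:stat}, $\nu\otimes\nu$ is carried by the pairs of opposite
chambers.
\end{propi}

We do not revisit the application to the Lyapunov spectrum given in
\cite{LB24}.

\subsection{Structure of the proof}

The proof in \cite{LB24} starts from a map $B\to\bd X$ provided by a theorem of
Bader, Duchesne and L\'ecureux \cite{BDL16}. If this map takes its values in the
vertices, Duchesne's measurable Adams--Ballmann theorem \cite{Duc13} is applied
to a measurable field of panel trees. Two of the three resulting cases are
excluded by relative isometric ergodicity and the circumcenter theorem of Balser
and Lytchak. Uniqueness is then proved by a further analysis of the panel trees.

We use none of these tools. View the building at infinity as a projective plane
with point set $P$, and let $\Pb$ be the compact space of pointwise limits of
the Busemann functions of points. We show that the sum of four elements of $\Pb$
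in general position tends to infinity on $X$, so that such a \emph{quadrangle}
has a barycenter in $X$. Now amenability gives an equivariant map
$b\mapsto\phi_b\in\prob(\Pb)$. Draw two elements from $\phi_b$ and two from
$\phi_{b'}$. Unless the $\phi_b$ are Dirac masses at points of $P$ itself, we
get a quadrangle with positive probability. The law of its barycenter is
independent of $(b,b')$ by isometric ergodicity, and this forces a bounded
orbit. Thus a single argument rules out both the escape of mass to
$\Pb\smallsetminus P$ and the failure of uniqueness. We never need to describe
$\Pb\smallsetminus P$.

Several ideas are borrowed. The dynamical scheme, including the averaging trick
for uniqueness, is that of Bader and Furman for convergence actions
\cite[Theorem~3.2]{BF14}, with quadrangles in place of triples. Pointwise limits
of horofunctions are a familiar substitute for local compactness, see
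\cite{Duc13,MT18}. A quadrangle in $P$ is a stable configuration in the sense of
Kapovich, Leeb and Millson \cite{KLM09}, who study stability through sums of
Busemann functions. The numbers $(u|v)$ below are, up to normalization, the
valuation of the plane at infinity, see \cite{SVM}. Lemma~\ref{lem:null} is an
analogue of Furstenberg's lemma that stationary measures do not charge
projective subspaces. Finally, Ciobotaru and Le Bars \cite{CLB26a,CLB26b}
construct barycenters for generic triples of chambers in locally finite
buildings of any type. For those buildings they also prove uniqueness of the
stationary measure, assuming the existence of strongly regular elements and a
condition on the limit set.

\subsection{Structure of the article}

Section~\ref{sec:building} describes the Busemann functions of $X$, and
Section~\ref{sec:boundary} lists what we need from boundary theory. Barycenters
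are constructed in Section~\ref{sec:quad}. Theorem~\ref{thm:map} is proved in
Section~\ref{sec:map}, and the other two statements in Section~\ref{sec:stat}.

\section{The geometry at infinity of an $\adt$-building}\label{sec:building}

\subsection{Points and lines}

Call the two types of vertices of $X^\infty$ \emph{points} and \emph{lines}, and
denote their sets by $P$ and $L$. A chamber is an incident pair
$(p,\ell)\in P\times L$. Fix $o\in X$. For $v\in\bd X$, let $v(t)$ be the point
of the ray $[o,v)$ at distance $t$ from $o$. We use the following basic
properties of $X$, see \cite[\S4]{KL97} or \cite{Par00}.

\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} Every $x\in X$ lies in a Weyl chamber with tip $o$. This is a
flat sector of angle $\pi/3$ with sides $[o,p)$ and $[o,\ell)$, for some chamber
$(p,\ell)$.
\item\label{X2} With the angular metric $\angle$, the boundary $\bd X$ is the
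incidence graph of $P$ and $L$, with edges of length $\pi/3$. Two distinct
vertices of the same type have exactly one common neighbor.
\item\label{X3} The space of directions at any $x\in X$ is a possibly non-thick
building of type $A_2$, and the direction of a ray has the same type as its
endpoint. Hence, for vertices $u,v$ at infinity, $\angle_x(u,v)$ is $0$ or
$2\pi/3$ if they have the same type, and $\pi/3$ or $\pi$ otherwise. If it is
$0$, then $[x,u)$ and $[x,v)$ share an initial segment.
\end{enumerate}

We also use three facts about complete $\cat(0)$ spaces, see
\cite[II.2, II.3, II.8, II.9]{BH99}.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The Busemann function
$\beta_u(x)=\lim_{t\to\infty}(d(x,u(t))-t)$ is convex and $1$-Lipschitz in $x$,
and continuous in $u$ for the cone topology. Its right derivative at $x$ along
$[x,v)$ is $-\cos\angle_x(u,v)$.
\item\label{C2} We have $\angle_{v(t)}(u,v)\to\angle(u,v)$ as $t\to\infty$. If
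$\angle_x(u,v)=\angle(u,v)<\pi$, then $[x,u)$ and $[x,v)$ bound a convex flat
sector.
\item\label{C3} If $S$ is bounded and non-empty, every minimizing sequence for
the function $r_S(x)=\sup_{y\in S}d(x,y)$ converges to its unique minimizer, the
circumcenter of $S$.
\end{enumerate}

For vertices $u,v$ of the same type, let $(u|v)\in[0,\infty]$ be the length of
$[o,u)\cap[o,v)$. Then $e^{-(u|v)}$ is an ultrametric on $P$ and on $L$.
Distinct rays part at angle $2\pi/3$ by \ref{X3}, so
$d(u(t),v(t))\geq\sqrt3\,(t-(u|v))$. The ultrametric therefore induces the cone
topology, which is separable because $X$ is. It is also complete: the rays of a
Cauchy sequence stabilize on every bounded interval, and the limit ray ends at a
vertex of the same type by \ref{X3}. The usual topology of $\chinf$ is the one
induced by $P\times L$.

\subsection{A compactification of the set of points}

The $2$-Lipschitz functions on $X$ that vanish at $o$ form a compact metrizable
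space under pointwise convergence, since $X$ is separable. The group $G$ acts
continuously on this space by $(gh)(x)=h(g^{-1}x)-h(g^{-1}o)$. For $q\in P$ put
$h_q=2\beta_q$, so that $gh_q=h_{gq}$.

\begin{Def}
The compact $G$-space $\Pb$ is the closure of $\{h_q\mid q\in P\}$. The space
$\Lb$ is defined in the same way from $L$.
\end{Def}

The elements of $\Pb$ are convex functions. Since points and lines play
symmetric roles, everything we prove for $\Pb$ has a dual version for $\Lb$.

\begin{lem}\label{lem:rays}
For $h\in\Pb$, $p\in P$ and $\ell\in L$, there are unique numbers
$(h|p),(h|\ell)\in[0,\infty]$ such that for all $t\geq0$,
\begin{equation}\label{eq:rays}
h(p(t))=t-3\min\{t,(h|p)\},\qquad h(\ell(t))=2t-3\min\{t,(h|\ell)\}.
\end{equation}
The map $(h,v)\mapsto(h|v)$ is continuous on $\Pb\times P$ and on
$\Pb\times L$. For $q\in P$, we have $(h_q|p)=(q|p)$, and $(h_q|\ell)=\infty$ if
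and only if $q$ is incident to $\ell$.
\end{lem}

\begin{proof}
By \ref{C1} and \ref{X3}, the right derivative of $h_q$ takes its values in
$\{-2,1\}$ along $[o,p)$, and in $\{-1,2\}$ along $[o,\ell)$. It is
non-decreasing, so \eqref{eq:rays} holds for $h_q$, with $(h_q|v)$ the time at
which the larger value is reached. As $[0,\infty]$ is compact, \eqref{eq:rays}
passes to pointwise limits. It expresses $\min\{t,(h|v)\}$ through $h(v(t))$,
which is continuous in $(h,v)$. This gives uniqueness and continuity.

Along $[o,p)$, the right derivative of $h_q$ is $-2$ until the ray parts from
$[o,q)$, and there it is $1$ by \ref{X3}. Hence $(h_q|p)=(q|p)$. Along
$[o,\ell)$ it is eventually $-2\cos\angle(q,\ell)$ by \ref{C2}, and this equals
$-1$ exactly when $q$ is incident to $\ell$.
\end{proof}

By \ref{C1} and Lemma~\ref{lem:rays}, $h_{q_k}\to h_q$ if and only if
$(q_k|q)\to\infty$. We may therefore identify $P$ with a subspace of $\Pb$. It
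is a Borel subset, being completely metrizable. For a vertex $v\in P\cup L$,
consider the closed set
\[
[v]=\{h\in\Pb\mid (h|v)=\infty\}.
\]
It consists of the $h\in\Pb$ that are bounded above on some, or equivalently
every, ray ending at $v$. Consequently $g[v]=[gv]$ for all $g\in G$.

\begin{lem}\label{lem:incidence}
Let $h\in\Pb$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p_k\in P$ and $(h|p_k)\to\infty$, then $h\in P$ and $p_k\to h$.
\item If $\ell\neq\ell'$ are lines with common point $p$, then
\[
\min\{(h|\ell),(h|\ell')\}\leq 2(h|p)+2(\ell|\ell').
\]
\end{enumerate}
In particular, $[p]=\{p\}$ for all $p\in P$, and
$[\ell]\cap[\ell']=\{p\}$ in \textup{(ii)}.
\end{lem}

\begin{proof}
(i) Write $h=\lim q_j$ with $q_j\in P$. Given $n$, choose $k$ with $(h|p_k)>n$.
For all large $j$ we have $(q_j|p_k)>n$, and so $q_j(n)=p_k(n)$. Thus $(q_j)$ is
a Cauchy sequence, and $h\in P$. The hypothesis now says that $p_k\to h$.

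(ii) Put $a=(\ell|\ell')$ and $y=\ell(a)=\ell'(a)$. Then
$\angle_y(\ell,\ell')=2\pi/3=\angle(\ell,\ell')$, so $[y,\ell)$ and $[y,\ell')$
bound a flat sector by \ref{C2}. Its bisector is $[y,p)$ by \ref{X2}. We may
assume that the minimum in (ii) exceeds $a$. Take any $r\geq0$ such that $a+2r$
is at most this minimum, and let $z$ be the midpoint of $\ell(a+2r)$ and
$\ell'(a+2r)$. By convexity and \eqref{eq:rays}, $h(z)\leq-(a+2r)$. The point
$z$ lies on $[y,p)$ at distance $r$ from $y$. The distance between asymptotic
rays is non-increasing, so $d(z,p(r))\leq d(y,o)=a$. Hence
\[
r-3(h|p)\leq h(p(r))\leq h(z)+2a\leq a-2r.
\]
This gives $r\leq(h|p)+a/3$, and so $a+2r\leq2(h|p)+2a$.
\end{proof}

\subsection{Busemann functions on a Weyl chamber}

The next inequality reduces lower bounds on $X$ to lower bounds on the rays of
Lemma~\ref{lem:rays}.

\begin{lem}\label{lem:sector}
For every $x\in X$ there are $p\in P$, $\ell\in L$ and $s,t\geq0$ such that
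$s+t\geq d(o,x)$ and
\[
h(x)\geq h(p(s))+h(\ell(t))\qquad\text{for all }h\in\Pb.
\]
\end{lem}

\begin{proof}
Take a sector containing $x$ as in \ref{X1}. Write its points as
$x(s,t)=o+se_p+te_\ell$ with $s,t\geq0$, where $e_p$ and $e_\ell$ are the unit
vectors along its sides. Then $d(o,x(s,t))\leq s+t$. Since $P$ is dense in
$\Pb$, it suffices to prove that $f(s,t)\geq f(s,0)+f(0,t)$ for
$f(s,t)=h_q(x(s,t))$ and $q\in P$.

At an interior point $y$ where $f$ is differentiable,
\[
(\partial_sf,\partial_tf)=(-2\cos\angle_y(q,p),\,-2\cos\angle_y(q,\ell)).
\]
If the first angle is $0$, the second is $\angle_y(p,\ell)=\pi/3$. So this pair
is one of
\[
(a_1,b_1)=(-2,-1),\qquad(a_2,b_2)=(1,-1),\qquad(a_3,b_3)=(1,2).
\]
A convex Lipschitz function is the supremum of its tangent affine functions at
points of differentiability. Therefore $f(s,t)=\max_{i\in I}(a_is+b_it+c_i)$
for some $I\subseteq\{1,2,3\}$, with $c_i\leq f(0,0)=0$. Let $i$ and $j$ attain
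this maximum at $(s,0)$ and $(0,t)$ respectively, and let $k=\max\{i,j\}$. Both
$a_i$ and $b_i$ are non-decreasing in $i$, so
\[
f(s,0)+f(0,t)=a_is+b_jt+c_i+c_j\leq a_ks+b_kt+c_k\leq f(s,t).\qedhere
\]
\end{proof}

\section{Boundary theory}\label{sec:boundary}

Let $(B,\nu_B)$ be a standard probability space with a Borel $G$-action
preserving the class of $\nu_B$. A \emph{$G$-map} on $B$ is a measurable map
$\phi$ such that, for each $g$, $\phi(gb)=g\phi(b)$ almost everywhere. Maps that
agree almost everywhere are identified. Following \cite[Definition~2.3]{BF14},
$B$ is a \emph{$G$-boundary} if the action is amenable in Zimmer's sense and
both projections $B\times B\to B$ are relatively isometrically ergodic. We need
only two formal consequences of this definition, see
\cite[\S2 and Remarks~2.4(1)]{BF14}.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For every non-empty compact metrizable $G$-space $M$, there is a
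$G$-map $B\to\prob(M)$.
\item\label{B2} Let $G$ act continuously by isometries on a separable metric
space $Y$. Then every $G$-map $B\times B\to Y$, and hence every $G$-map
$B\to Y$, is essentially constant, and its value is fixed by $G$.
\end{enumerate}

A probability measure $\mu$ on $G$ is \emph{admissible} if the semigroup
generated by its support is $G$ and some convolution power of $\mu$ is not
singular with respect to Haar measure. It is \emph{symmetric} if it is invariant
under inversion. A probability measure $\nu$ on a $G$-space is
\emph{$\mu$-stationary} if $\mu*\nu=\nu$. For $\mu$ admissible and symmetric,
the Poisson--Furstenberg boundary $(B,\nu_B)$ is a $G$-boundary
\cite[Theorem~2.7]{BF14}. It also has the following classical property
\cite{Fur73}.

\begin{enumerate}[label=(B\arabic*),resume]
\item\label{B3} The $\mu$-stationary probability measures on a compact
metrizable $G$-space $M$ are exactly the measures $\int_B\phi(b)\,d\nu_B(b)$,
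where $\phi\colon B\to\prob(M)$ is a $G$-map.
\end{enumerate}

\section{Quadrangles and barycenters}\label{sec:quad}

\begin{Def}
A quadruple $(h_1,h_2,h_3,h_4)\in\Pb^4$ is a \emph{quadrangle} if no two entries
are equal to the same point of $P$, and no three entries belong to the same set
$[\ell]$ with $\ell\in L$. We write $\Quad$ for the $G$-invariant set of
quadrangles.
\end{Def}

Note that an element of $\Pb\smallsetminus P$ may be repeated in a quadrangle.
This is what will give the existence of the boundary map along with its
uniqueness.

\begin{prop}\label{prop:proper}
If $(h_1,\dots,h_4)$ is a quadrangle, then $F=h_1+\dots+h_4$ satisfies
$F(x)\geq d(o,x)-c$ for some constant $c$ and all $x\in X$.
\end{prop}

\begin{proof}
First, there is $R_0\geq 0$ such that for each $p\in P$, at most one index $i$
has $(h_i|p)>R_0$. Otherwise we could find two indices $i\neq j$ and points
$p_k$ with $(h_i|p_k)\to\infty$ and $(h_j|p_k)\to\infty$.
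Lemma~\ref{lem:incidence}(i) would then give $h_i=h_j\in P$.

Second, there is $R\geq R_0$ such that for each $\ell\in L$, at most two indices
$i$ have $(h_i|\ell)>R$. Otherwise, after renumbering, there are lines $\ell_k$
with $(h_i|\ell_k)>k$ for $i=1,2,3$. Suppose that $k<k'$ and
$\ell_k\neq\ell_{k'}$, and let $p$ be the common point of these lines. Some
$i\leq3$ has $(h_i|p)\leq R_0$, so Lemma~\ref{lem:incidence}(ii) gives
$k\leq2R_0+2(\ell_k|\ell_{k'})$. Thus $(\ell_k)$ is a Cauchy sequence. By
continuity its limit $\ell$ satisfies $h_1,h_2,h_3\in[\ell]$, a contradiction.

Now \eqref{eq:rays} gives, for all $p\in P$, $\ell\in L$ and $s,t\geq0$,
\begin{align*}
F(p(s))&\geq-2s+3(s-3R)=s-9R,\\
F(\ell(t))&\geq-2t+2(2t-3R)=2t-6R.
\end{align*}
By Lemma~\ref{lem:sector}, $F(x)\geq d(o,x)-15R$.
\end{proof}

\begin{cor}\label{cor:bar}
The set $\Quad$ is Borel, and there is a $G$-equivariant Borel map
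$\bary\colon\Quad\to X$.
\end{cor}

\begin{proof}
Let $(x_n)$ be a dense sequence in $X$. For any quadruple put $F=\sum h_i$. Then
$\inf F=\inf_nF(x_n)$ is a Borel function on $\Pb^4$. If two entries equal
$p\in P$, then $F(p(t))\leq-2t$. If three entries lie in $[\ell]$, then
$F(\ell(t))\leq-t$. With Proposition~\ref{prop:proper}, this shows that
$\Quad=\{\inf F>-\infty\}$, which is a Borel set.

For a quadrangle, the set $S=\{x\in X\mid F(x)<\inf F+1\}$ is non-empty, open
and bounded. It does not change when a constant is added to $F$, so it depends
equivariantly on the quadrangle. Define $\bary$ to be its circumcenter. Each
number $r_S(x_n)=\sup\{d(x_n,x_j)\mid x_j\in S\}$ is a Borel function on
$\Quad$. Hence so is the first $x_n$ satisfying
$r_S(x_n)<\inf_jr_S(x_j)+1/k$. By \ref{C3}, these maps converge pointwise to
$\bary$ as $k\to\infty$.
\end{proof}

\section{Boundary maps}\label{sec:map}

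In this section $(B,\nu_B)$ is any $G$-boundary. We write $\phi_b$ for $\phi(b)$
when this is a measure.

\subsection{Points and lines are negligible}

\begin{lem}\label{lem:null}
Let $\phi\colon B\to\prob(\Pb)$ be a $G$-map, and let
$m=\int\phi_b\,d\nu_B(b)$. Then $m([v])=0$ for every $v\in P\cup L$.
\end{lem}

\begin{proof}
We treat $V=P$ first and $V=L$ second. In both cases $m([v]\cap[v'])=0$ for
distinct $v,v'\in V$. Indeed, by Lemma~\ref{lem:incidence}, this intersection is
empty if $V=P$, while for $V=L$ it is a point of $P$, which is null by the first
case. It follows that
\[
D=\{v\in V\mid m([v])>0\}
\]
is countable and that $\sum_{v\in D}m([v])\leq1$. Since $\nu_B$ is
quasi-invariant, so is $m$, and $D$ is $G$-invariant. Therefore
$b\mapsto(\phi_b([v]))_{v\in D}$ is a $G$-map from $B$ to $\ell^1(D)$.

The isometric action on $\ell^1(D)$ is continuous, because the stabilizer of
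each $v\in D$ is closed and of countable index, hence open. By \ref{B2} the map
is constant, and its value $(m([v]))_{v\in D}$ is $G$-invariant. This function
on $D$ is positive and summable, so every orbit in $D$ is finite. As $G$ has no
finite orbit in $\bd X$, the set $D$ is empty.
\end{proof}

\subsection{Existence and uniqueness of the boundary map}

\begin{prop}\label{prop:dirac}
For every $G$-map $\phi\colon B\to\prob(\Pb)$, almost every $\phi_b$ is a Dirac
mass at a point of $P$.
\end{prop}

\begin{proof}
Consider the Borel set and the probability measure
\[
N=\Pb^2\smallsetminus\{(p,p)\mid p\in P\},\qquad
\lambda=\int_B\phi_b\otimes\phi_b\,d\nu_B(b).
\]
The assertion is equivalent to $\lambda(N)=0$. We prove that
\[
\lambda(N)^2\leq(\lambda\otimes\lambda)(\Quad)=0.
\]

For a pair $\alpha=(h_1,h_2)\in N$, let $Z(\alpha)$ be the union of
$\{h_1,h_2\}\cap P$ and of the sets $[\ell]$, $\ell\in L$, that contain both
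$h_1$ and $h_2$. By Lemma~\ref{lem:incidence} there is at most one such line, so
$m(Z(\alpha))=0$ by Lemma~\ref{lem:null}. The relation $h\in Z(\alpha)$ is the
projection of a Borel subset of $N\times\Pb\times L$, so it is universally
measurable. Both marginals of $\lambda$ are equal to $m$. By Fubini's theorem,
for $\lambda\otimes\lambda$-almost every $(\alpha,\alpha')\in N\times N$, no
entry of $\alpha'$ lies in $Z(\alpha)$ and no entry of $\alpha$ lies in
$Z(\alpha')$. Such a quadruple is a quadrangle: no point of $P$ is repeated
within a pair or across the two pairs, and any three entries include one of the
pairs. This proves the inequality.

Next, the formula
\[
\sigma_{b,b'}=\bary_*\bigl((\phi_b\otimes\phi_b\otimes\phi_{b'}\otimes
\phi_{b'})|_{\Quad}\bigr)
\]
defines a $G$-map from $B\times B$ to the space of finite Borel measures on $X$.
With the L\'evy--Prokhorov metric this space is separable, and $G$ acts on it
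continuously by isometries. By \ref{B2}, almost every $\sigma_{b,b'}$ is equal
to one $G$-invariant measure $\sigma$. Integrating over $B\times B$ gives
$\sigma(X)=(\lambda\otimes\lambda)(\Quad)$. If $\sigma$ were non-zero, some ball
would carry more than half of its mass. That ball would meet all of its
translates, so its center would have a bounded orbit. Hence $\sigma=0$.
\end{proof}

Let $M$ be the closure of $\chinf$ in $\Pb\times\Lb$. It is a compact metrizable
$G$-space. By Lemma~\ref{lem:rays}, incidence is a closed relation in
$P\times L$, so
\[
M\cap(P\times L)=\chinf.
\]

\begin{thm}\label{thm:main}
There is exactly one $G$-map $B\to\prob(M)$. It has the form
$b\mapsto\delta_{\psi(b)}$ for a $G$-map $\psi\colon B\to\chinf$.
\end{thm}

\begin{proof}
A $G$-map $\phi\colon B\to\prob(M)$ exists by \ref{B1}. For any such map,
Proposition~\ref{prop:dirac} and its dual show that the two marginals of almost
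every $\phi_b$ are Dirac masses at elements of $P$ and of $L$. So $\phi_b$ is
the Dirac mass at some $\psi(b)\in M\cap(P\times L)=\chinf$. The map $\psi$ is
measurable and equivariant because $\phi$ is. If $\phi'$ is another $G$-map
$B\to\prob(M)$, then so is $\frac12(\phi+\phi')$. Its values must be Dirac
masses too, which forces $\phi=\phi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Theorem~\ref{thm:main} provides $\psi$. If $\psi'\colon B\to\chinf$ is another
$G$-map, the same theorem applied to $b\mapsto\delta_{\psi'(b)}$ gives
$\psi'=\psi$.
\end{proof}

\section{The stationary measure}\label{sec:stat}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
The Poisson--Furstenberg boundary of $\mu$ is a $G$-boundary. By \ref{B3} and
Theorem~\ref{thm:main}, $\nu=\int\delta_{\psi(b)}\,d\nu_B(b)$ is the one and
only $\mu$-stationary probability measure on $M$. It is carried by the invariant
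Borel subset $\chinf$. Conversely, a stationary probability measure on $\chinf$
is also one on $M$, so it equals $\nu$.
\end{proof}

\subsection{Opposite chambers}

\begin{proof}[Proof of Proposition~\ref{prop:opp}]
Write $\psi(b)=(p_b,\ell_b)$ and fix a chamber $(p,\ell)$. It is opposite
$\psi(b)$ unless $p_b$ is incident to $\ell$ or $\ell_b$ is incident to $p$. The
first event is null by Lemma~\ref{lem:null}, applied to
$b\mapsto\delta_{p_b}$. The second is null by the dual lemma. Fubini's theorem
completes the proof.
\end{proof}

\end{document}
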